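\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{Zero-free sequences with small sumsets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a sequence of length $\ell$ in an abelian group, with $k$ distinct terms of multiplicities $m_1\ge\dots\ge m_k$ and with no nonempty subsequence of sum zero. The main result states that either its subsequence sums form a progression $\{g,2g,\dots,Sg\}$, or their number is at least $m_1+2m_2+\dots+km_k+\ell/2-k-C$, where $C$ is an absolute constant. The bound is best possible apart from the value of $C$. It follows that an inequality of Balandraud for groups of prime order holds in every abelian group when $\ell\ge 2k+2C$. In the same range, we determine which lists of multiplicities occur for zero-free sequences in $\Z_n$. As further applications, we find the longest zero-free sequences with bounded multiplicities in large cyclic groups and answer a question of Savchev and Chen.
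\end{abstract}

\section{Introduction}

Suppose that a list of positive integers has $k$ distinct entries, repeated $m_1\ge\dots\ge m_k$ times. Then its sum is at least $m_1+2m_2+\dots+km_k$. This article extends that observation to arbitrary abelian groups, with the number of subsequence sums in place of the sum.

The \emph{sumset} $\Sigma(\alpha)$ of a sequence $\alpha$ in an abelian group is the set of the sums of its nonempty subsequences. The sequence is \emph{zero-free} if $0\notin\Sigma(\alpha)$. Throughout, $\ell$ denotes the length of $\alpha$, $k$ the number of its distinct terms, and $m_1\ge\dots\ge m_k$ their multiplicities. We call
\[
W=W(\alpha)=m_1+2m_2+\dots+km_k
\]
the \emph{weight} of $\alpha$. It equals $\ell$ for a constant sequence and $\ell(\ell+1)/2$ for a set.

Following Savchev and Chen \cite{SC}, we say that $\alpha$ is \emph{behaving} if $\alpha=(s_1g,\dots,s_\ell g)$, where $(s_1,\dots,s_\ell)$ is a sequence of positive integers with sumset $\{1,\dots,S\}$ and $S$ is less than the order of $g$. Such a sequence is zero-free, and $|\Sigma(\alpha)|=S\ge W$.

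Sharp results on the sumset are known in three situations. The first is that of very few sums. Savchev and Chen \cite{SC} proved that the zero-free sequences of length greater than $n/2$ in $\Z_n$ are behaving; see also Yuan \cite{Yuan}. Lev \cite{Lev} described the zero-free sequences in any abelian group that have fewer than $2\ell$ sums, counting the empty one. The second is that of sets. Here Liu \cite{Liu} recently determined the least number of sums for large $k$. His work and that of Han and Zhong \cite{HZ} give sharp bounds for Olson's constant of large groups. The third is that of prime order. Balandraud \cite{Bal} showed by the polynomial method that
\begin{equation}\label{bal}
|\Sigma(\alpha)|\ge W(\alpha)
\end{equation}
for all zero-free sequences in $\Z_p$, and Nguyen and Vu \cite{NV} obtained approximate structure theorems in these groups.

Inequality \eqref{bal} fails in general. Our main result, Theorem~\ref{main}, measures the failure with no restriction on the group, the length or the multiplicities.
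\begin{quote}\em
There is an absolute constant $C$ such that every zero-free sequence in an abelian group is behaving or has at least $W+\ell/2-k-C$ subsequence sums.
\end{quote}
The term $\ell/2-k$ is exact. So \eqref{bal} is valid in all abelian groups once $\ell\ge2k+2C$, and the coefficient $2$ cannot be lowered. Theorem~\ref{twice} gives an approximate description of the sumset in the wider range $|\Sigma(\alpha)|\le(2-\varepsilon)W$, where again $2$ is best possible.

The proof moves the sequence to a small finite group by a theorem of Green and Ruzsa \cite{GR}. There we use Bogolyubov's classical Fourier argument (see \cite[Chapter~4]{TV}) to locate a Bohr set in the sumset, and we show that a single character governs this set. What remains is a counting problem for integers. Sections~\ref{prel}--\ref{small} prepare the proof, which is completed in Section~\ref{mainsec}. Section~\ref{mult} deals with the multiplicities of zero-free sequences in $\Z_n$, and Section~\ref{hsec} with the question raised in \cite{SC}. Examples and limitations are collected in Section~\ref{concl}.

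\section{Preliminaries}\label{prel}

We write $\Sigma_0(\alpha)=\Sigma(\alpha)\cup\{0\}$, and $\alpha=\beta\gamma$ means that the terms of $\alpha$ are divided between $\beta$ and $\gamma$. Besides the Pl\"unnecke--Ruzsa inequalities \cite{TV}, the following known facts will be used.
\begin{enumerate}
\item[(A)] If $\alpha=\beta\gamma$ is zero-free, then $|\Sigma(\alpha)|\ge|\Sigma(\beta)|+|\Sigma(\gamma)|$ (Scherk \cite{Sch}).
\item[(B)] A zero-free set of size $a$ has at least $a^2/9$ sums (Olson \cite{Ols}) and at least $2a-1$ sums (Eggleton and Erd\H os \cite{EE}).
\item[(C)] If $A$ is a subset of a finite abelian group and $0\in A$, then the $h$-fold sum $hA$ has at least $\min(|\langle A\rangle|,h|A|/2)$ elements. This is a consequence of Kneser's theorem \cite{TV}.
\item[(D)] Let $A$ be a finite subset of an abelian group with $|A+A|\le K|A|$. Then there are an abelian group $G$ of order at most $c(K)|A|$ and a map $\pi\colon A\to G$ such that $a+b=a'+b'$ if and only if $\pi(a)+\pi(b)=\pi(a')+\pi(b')$ (Green and Ruzsa \cite{GR}). Such a map is called a Freiman isomorphism onto its image.
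\end{enumerate}

The $t$th \emph{layer} of $\alpha$ consists of the $t$th copy of each element that occurs at least $t$ times. The layers form a decreasing chain of sets. If $k=k_1\ge k_2\ge\cdots$ are their sizes, then
\[
W=\sum_{i\le j}\min(m_i,m_j)=\sum_t\frac{k_t(k_t+1)}2 .
\]
A term $g$ of the $t$th layer is given the \emph{load} $\omega(g)=k_t$. The load of a subsequence is the sum of the loads of its terms.

Let $\alpha=\beta\gamma$ be zero-free, and let $\gamma$ have $c_t$ terms in the $t$th layer of $\alpha$. By (A) and (B),
\begin{equation}\label{ninth}
|\Sigma(\gamma)|\ge\frac19\sum_tc_t^2;\qquad\text{in particular}\quad W\le\sum_tk_t^2\le9|\Sigma(\alpha)|.
\end{equation}
The first formula for the weight shows that $W(\gamma)\ge\sum_tc_t(c_t+1)/2$, whence
\begin{equation}\label{loss}
W(\gamma)\ge W(\alpha)-\omega(\beta).
\end{equation}

\begin{lem}\label{split}
For each $s\ge2$, a zero-free sequence of weight $W$ can be divided into $s$ subsequences, each with at least $(W/s^2-1)/27$ sums.
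\end{lem}

\begin{proof}
List the terms layer by layer and deal them cyclically into $s$ parts. If a part receives $c_t$ terms of the $t$th layer, then $k_t\le s(c_t+1)$ and $\ell\le s(\sum c_t+1)$. Therefore
\[
W\le\sum k_t^2\le s\ell+s\sum k_tc_t\le s^2\Bigl(3\sum c_t^2+1\Bigr),
\]
and \eqref{ninth} applies.
\end{proof}

\begin{lem}\label{model}
There is a constant $C_0$ with the following property. Let $\alpha$ be zero-free, with $W$ sufficiently large and $|\Sigma(\alpha)|\le2W$. Then there is a Freiman isomorphism of $\Sigma_0(\alpha)$ onto $\Sigma_0(\alpha')$ which fixes $0$, where $\alpha'$ is a zero-free sequence with the same multiplicities, generating a group of order at most $C_0W$. If $\alpha'$ is behaving, so is $\alpha$.
\end{lem}

\begin{proof}
Lemma~\ref{split} with $s=2$ gives $\Sigma_0(\alpha)=X+Y$, where $|X+Y|/\min(|X|,|Y|)$ is bounded by an absolute constant. By the Pl\"unnecke--Ruzsa inequalities, so is $|2X+2Y|/|X+Y|$. Apply (D) to $\Sigma_0(\alpha)$, translate so that $\pi(0)=0$, and let $\alpha'$ be the image of $\alpha$. By induction on the length, $\pi$ maps the sum of each subsequence to the sum of its image. This proves the first assertion. If $\Sigma_0(\alpha')=\{0,g',\dots,Sg'\}$, then $\pi^{-1}(jg')=j\pi^{-1}(g')$ for $0\le j\le S$, which proves the second.
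\end{proof}

We will argue by contradiction, using infinite lists of counterexamples. A \emph{family} is an infinite list of pairs $(G,\alpha)$, where $G$ is an abelian group of order $n\to\infty$ and $\alpha$ is a zero-free sequence in $G$ with $W\ge cn$ for a constant $c>0$. The words ``fixed'' and ``bounded'' and the symbol $o(\cdot)$ refer to this list. We pass to infinite sublists whenever convenient. By \eqref{ninth}, we have $\sum k_t^2\le9n$ and $k\le3\sqrt n$ in each family.

\section{Characters and arcs}\label{arcs}

A \emph{character} of $G$ is a homomorphism $\chi\colon G\to\R/\Z$. Let $\|\cdot\|$ denote the distance to the nearest integer, and put $L(\chi,\alpha)=\sum\|\chi(g)\|$, where $g$ runs over the terms of $\alpha$.

Let $\chi$ have order $q$, so that its kernel has order $d=n/q$. The \emph{level} of $x\in G$ is the integer $j\in(-q/2,q/2]$ with $\chi(x)=j/q$. Suppose that the $t$th layer of the zero-free sequence $\alpha$ has $z_t$ terms of level $0$, and let $j_1\le\dots\le j_{a_t}$ be the absolute values of the levels of its other $a_t=k_t-z_t$ terms. A layer cannot contain two opposite terms, so each value occurs at most $d$ times. Thus $j_i\ge\lceil i/d\rceil$. If $r$ is the remainder of $a_t$ modulo $d$, a direct computation gives
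\begin{equation}\label{delta}
\Delta_t:=d\sum_ij_i-\frac{a_t(a_t+d)}2=d\sum_i\bigl(j_i-\lceil i/d\rceil\bigr)+\frac{r(d-r)}2\ge0 .
\end{equation}
Put $\Delta=\sum\Delta_t$. Summation over the layers yields
\begin{equation}\label{ident}
nL(\chi,\alpha)=W+\Delta+D,\qquad D=\sum_t\Bigl(\frac{a_t(d-1)}2-z_ta_t-\frac{z_t(z_t+1)}2\Bigr).
\end{equation}
The terms of level $0$ form a zero-free sequence in the kernel. Hence $\sum z_t\le d-1$ and $\sum z_t^2\le9d$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Dlow}
D\ge\frac{d-1}2\sum a_t-\sum z_tk_t\ge\frac{d-1}2\sum a_t-9\sqrt{dn}.
\end{equation}
In particular, in any family,
\begin{equation}\label{Llow}
nL(\chi,\alpha)\ge W-o(n)\qquad\text{if the order of $\chi$ tends to infinity.}
\end{equation}

The next lemma says that $L(\chi,\alpha)$ cannot be bounded for two independent characters.

\begin{lem}\label{two}
Suppose that $L(\chi_1,\alpha)$ and $L(\chi_2,\alpha)$ are bounded in a family. Then, on a subfamily, $a\chi_1+b\chi_2=0$ for fixed integers $a,b$ that are not both zero.
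\end{lem}

\begin{proof}
Assume the contrary, and put $f(x)=\|\chi_1(x)\|+\|\chi_2(x)\|$. By Weyl's criterion the values of $(\chi_1,\chi_2)$ become equidistributed in $(\R/\Z)^2$. So, for each fixed $\rho>0$, at most $(4\rho^2+o(1))n$ elements satisfy $f(x)\le\rho$.

Call a term $g$ \emph{steep} if $f(g)>B\omega(g)/n$. For a large enough constant $B$, the steep terms have total load at most $cn/4$. Discard the layers in which more than half of the terms are steep. The remaining layers satisfy $\sum k_t^2\ge cn/2$. Let $E_t$ be the set of terms in such a layer that are not steep, and fix $\tau\in(0,c/2)$.

If $k_t^2\le\tau n$ for all remaining layers, select several of them with $\tau n\le\sum k_t^2\le2\tau n$. By \eqref{ninth}, the sequence formed by the corresponding sets $E_t$ has at least $\tau n/36$ sums. All of these satisfy $f\le2B\tau$.

Otherwise take a remaining layer with $k_t^2>\tau n$, and let $h=\lfloor\tau n/k_t\rfloor$. Note that $h\to\infty$. By (B) and (C), the set $h(E_t\cup\{0\})$ has at least $\min(k_t^2/36,hk_t/4)\ge\tau n/36$ elements. All of these satisfy $f\le B\tau$.

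In both cases $\tau/36\le16B^2\tau^2+o(1)$, which is false for small $\tau$.
\end{proof}

For a real interval $I$, let $\chi^{-1}(I)$ be the set of all $x\in G$ such that $\chi(x)$ has a representative in $I$. We say that a sequence $\beta$ \emph{covers} $I$ if $\chi^{-1}(I)\subseteq\Sigma(\beta)$. If $\beta$ is zero-free, then $I$ contains no integer and $|\Sigma(\beta)|\ge n|I|-d$.

We will often use the following \emph{extension rule}. If $\beta$ covers $I$, and $\chi(g)=\theta$ with $|\theta|\le|I|$, then $\beta g$ covers the interval $I\cup(I+\theta)$, of length $|I|+|\theta|$.

\begin{lem}\label{arc}
Consider a family and a fixed $\eta\in(0,c/2)$. Let $\chi_0$ be a character such that $L(\chi_0,\alpha)$ is bounded and $\|\chi_0(g)\|\to0$ uniformly on the terms of $\alpha$. Then, on a subfamily, $\alpha=\beta\gamma$ where $\omega(\beta)/n+L(\chi_0,\beta)\le\eta$ and one of the following holds:
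\begin{enumerate}
\item[a)] the terms of $\gamma$ lie in a proper subgroup of $G$;
\item[b)] there is a character $\chi$, of order tending to infinity, with respect to which $\beta$ covers an interval of fixed positive length; moreover $\chi_0$ is a fixed multiple of $\chi$, and $\|\chi(g)\|\to0$ uniformly on the terms of $\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Define the \emph{cost} of a term as $\kappa(g)=\omega(g)/n+\|\chi_0(g)\|$. The total cost is bounded, and the largest cost tends to $0$. Apply Lemma~\ref{split} with a large fixed $s$ and put the three cheapest parts in $\beta$. Together they cost at most $\eta/2$, and each has at least $\delta n$ sums for a fixed $\delta\in(0,1)$. Let $\mu_1,\mu_2,\mu_3$ be the uniform probability measures on their sumsets, and write $\widehat\mu(\chi)=\sum_x\mu(x)e^{-2\pi i\chi(x)}$. Parseval's identity gives $\sum_\chi|\widehat\mu_i(\chi)|^2\le1/\delta$. Hence the set $\Gamma=\{\chi:|\widehat\mu_1(\chi)|\ge\delta/4\}$ has at most $M=16/\delta^3$ elements, and
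\[
\sum_{\chi\notin\Gamma}|\widehat\mu_1(\chi)\widehat\mu_2(\chi)\widehat\mu_3(\chi)|\le\frac14 .
\]

Fix an integer $r$ with $2^{-r/2}M\le1/4$, and then $B\ge1$ with $M(2r+1)/B\le\eta/2$. For each $\chi\in\Gamma$ in turn, consider the terms not yet in $\beta$ that satisfy $\|\chi(g)\|>B\kappa(g)$.

If their values $\|\chi(g)\|$ add up to less than $2r$, put all these terms in $\beta$ and put $\chi$ in a set $\Gamma_0$. Otherwise put some of them in $\beta$, with values adding up to a number in $[2r,2r+1)$. Among the latter, the terms whose levels have a suitable common sign contribute at least $r$. So we can form $r$ disjoint blocks of them, each with a sum $b$ such that $\chi(b)\in[1/4,3/4]$. The uniform measure on $\{0,b\}$ has a Fourier coefficient of modulus at most $2^{-1/2}$ at $\chi$. Either way the cost of $\beta$ grows by at most $(2r+1)/B$, so its final cost is at most $\eta$. The unused terms form $\gamma$.

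Let $\mu$ be the convolution of $\mu_1,\mu_2,\mu_3$ and the measures attached to all the blocks. It is supported on $\Sigma(\beta)$. In the expansion $n\mu(x)=\sum_\chi\widehat\mu(\chi)e^{2\pi i\chi(x)}$, the characters outside $\Gamma_0$ contribute at most $1/2$ in modulus. The trivial character is in $\Gamma_0$, so the sum over $\Gamma_0$ has mean $1$. Its real part is therefore at least $1$ at some point $x_0$. Consequently
\begin{equation}\label{bohr}
x\in\Sigma(\beta)\quad\text{whenever}\quad\|\chi(x-x_0)\|\le\frac1{20M}\ \text{ for all }\chi\in\Gamma_0 .
\end{equation}

Adjoin $\chi_0$ to $\Gamma_0$; this preserves \eqref{bohr}. Every $\chi\in\Gamma_0$ satisfies $\|\chi(g)\|\le B\kappa(g)$ on the terms of $\gamma$. Pass to a subfamily on which $\Gamma_0$ has a fixed size, and enumerate it. By a diagonal argument we may assume that each integer combination of its members is eventually zero or eventually nonzero. Let $X$ be the group of formal integer combinations, modulo those that are eventually zero. The sequences $\gamma$ form a family by \eqref{loss}, so Lemma~\ref{two} shows that $X$ has torsion-free rank at most $1$.

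A nonzero torsion element of $X$ is a nontrivial character of bounded order whose values on $\gamma$ tend to $0$. It eventually vanishes on $\gamma$, and a) holds. If $X=0$, then \eqref{bohr} gives $0\in\Sigma(\beta)$, which is impossible. In the remaining case $X$ is infinite cyclic. If $\chi$ represents a generator, then all members of $\Gamma_0$ are fixed multiples of $\chi$, and b) follows from \eqref{bohr}.
\end{proof}

In case b), the extension rule applies to all terms of $\gamma$, one after another. Together with \eqref{loss} and \eqref{Llow}, this gives
\begin{equation}\label{caseb}
|\Sigma(\alpha)|+o(n)\ \ge\ nL(\chi,\gamma)\ \ge\ W-\eta n-o(n).
\end{equation}

\section{Sumsets smaller than twice the weight}\label{small}

\begin{prop}\label{first}
Zero-free sequences in abelian groups satisfy $|\Sigma(\alpha)|\ge(1-o(1))W$ as $W\to\infty$.
\end{prop}

\begin{proof}
Let $\lambda$ be the lower limit of $|\Sigma(\alpha)|/W$. By \eqref{ninth}, $\lambda\ge1/9$. Suppose that $\lambda<1$. Lemma~\ref{model} provides a family in which the ratio tends to $\lambda$ and $\alpha$ generates $G$. Apply Lemma~\ref{arc} with $\chi_0=0$ and a small $\eta$. Case b) contradicts \eqref{caseb}. In case a), some term $g$ of $\alpha$ lies outside the subgroup, so $\Sigma(\gamma)$ and $g+\Sigma(\gamma)$ are disjoint. Then $|\Sigma(\alpha)|\ge2|\Sigma(\gamma)|\ge(2\lambda-o(1))(W-\eta n)$, a contradiction again.
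\end{proof}

\begin{prop}\label{onechar}
Fix $\varepsilon\in(0,1)$, and consider a family in which $\alpha$ generates $G$ and $|\Sigma(\alpha)|\le(2-\varepsilon)W$. On a subfamily there are a character $\chi$ of order $q\to\infty$ and a number $\xi=o(1)$ with the following property. If $p$ is the sum of the positive levels of the terms and $-\nu$ is the sum of the negative ones, then $\nu\le\xi q$ and $\alpha$ covers $[\xi,\,p/q-\xi]$.
\end{prop}

\begin{proof}
By a diagonal argument, it is enough to obtain the conclusion with $\xi=2\eta$ for each fixed $\eta\in(0,\varepsilon c/8)$. No subsequence of weight at least $W-2\eta n$ lies in a proper subgroup. Otherwise, by Proposition~\ref{first} and the argument in its proof, $\alpha$ would have at least $(2-o(1))(W-2\eta n)$ sums. This excludes case a) in both applications of Lemma~\ref{arc} below.

Apply the lemma to $\alpha$ with $\chi_0=0$, obtaining $\alpha=\beta\gamma$ and $\chi$. By \eqref{caseb}, $L(\chi,\gamma)$ is bounded. Now apply it to $\gamma$ with $\chi_0=\chi$, obtaining $\gamma=\beta'\gamma'$ and $\chi'$, where $\chi=j\chi'$ for a fixed $j\ne0$. The values of $\chi'$ on $\gamma'$ tend to $0$, so \eqref{caseb} yields
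\[
(2-\varepsilon)W+o(n)\ge nL(\chi,\gamma')=|j|\,nL(\chi',\gamma')\ge|j|(W-2\eta n)-o(n).
\]
Thus $j=\pm1$, and $\beta'$ covers an interval of fixed positive length with respect to $\chi$. Since $L(\chi,\beta')\le\eta$, we may take this interval to meet $[-\eta,\eta]$.

Extend the interval by all terms of $\gamma'$. Its length becomes at least $\lambda=L(\chi,\gamma')$, where $n\lambda\ge W-2\eta n-o(n)$. Each term $g$ of $\beta$ satisfies $\|\chi(g)\|\le\lambda$. If not, $\alpha$ would cover two intervals of length $\lambda$ that are disjoint modulo $1$, and it would have too many sums. Hence we can extend the interval by all terms of $\beta$ as well. Its final length is less than $1$, so no term has $\chi(g)=1/2$.

It follows that $\alpha$ covers $[2\eta-\nu/q,\ p/q-2\eta]$. This interval is nonempty because $\lambda>4\eta$, and it does not contain $0$. So $\min(p,\nu)<2\eta q$. Replacing $\chi$ by $-\chi$ if necessary completes the proof.
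\end{proof}

\begin{thm}\label{twice}
For each $\varepsilon\in(0,1)$ there is an $\ell_0$ with the following property. Let $\alpha$ be a zero-free sequence of length at least $\ell_0$ in an abelian group, with $|\Sigma(\alpha)|\le(2-\varepsilon)W$. Then $\Sigma(\alpha)$ contains a set $\{a,a+b,\dots,a+rb\}+H$ with at least $(1-\varepsilon)|\Sigma(\alpha)|$ elements, where $H$ is a finite subgroup.
\end{thm}

\begin{proof}
Freiman isomorphisms preserve sets of this form. So, by Lemma~\ref{model}, arbitrarily long counterexamples would produce a family of counterexamples as in Proposition~\ref{onechar}. But there $\Sigma(\alpha)$ contains $\chi^{-1}([\xi,p/q-\xi])$, which has the required form, and is contained in $\chi^{-1}([-\xi,p/q])$. These two sets differ by $o(n)$ elements, while $|\Sigma(\alpha)|\ge cn/9$.
\end{proof}

\section{The main result}\label{mainsec}

\begin{thm}\label{main}
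There is an absolute constant $C>0$ such that every zero-free sequence $\alpha$ in an abelian group is behaving or satisfies
\[
|\Sigma(\alpha)|\ge W+\frac\ell2-k-C .
\]
\end{thm}

\begin{proof}
Suppose not. Then there are zero-free sequences, none of them behaving, for which
\[
T:=W+\ell/2-k-|\Sigma(\alpha)|\to\infty .
\]
They satisfy $W\to\infty$ and $|\Sigma(\alpha)|\le3W/2$. By Lemma~\ref{model} we may assume that they form a family in which $\alpha$ generates $G$. Take $\chi,q,p,\nu,\xi$ from Proposition~\ref{onechar}, and use the notation of Section~\ref{arcs}. Note that $d=o(n)$. We may also assume that $W/\ell$ is bounded or tends to infinity.

Call a positive integer $e$ a \emph{margin} if $\nu\le e$ and $\alpha$ covers $[e/q,(p-e)/q]$. In this case $|\Sigma(\alpha)|\ge d(p-2e)\ge d(p+\nu)-3de$. Since $d(p+\nu)=nL(\chi,\alpha)$, identity \eqref{ident} gives
\begin{equation}\label{key}
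\Delta+D\le\ell/2-k-T+3de\qquad\text{for every margin }e.
\end{equation}
Proposition~\ref{onechar} provides a margin with $de=o(n)$. We will improve it in two steps.

Say that a positive integer $j$ is \emph{reached} if every $x$ with $\chi(x)=j/q$ is a sum of terms whose levels are positive and add up to $j$. If $j<p$ is reached, then so is $p-j$, by passing to complements. The following criterion will be used.
\begin{quote}
$(*)$ If all integers in $[e,c'q]$ are reached, where $c'>0$ is fixed, then $e$ is a margin.
\end{quote}
Indeed, $\nu$ is not reached, or else the sum of all terms of negative level could be cancelled. As $\nu=o(q)$, this forces $\nu<e$. Also, $[e,p-e]$ is contained in the union of $[e,c'q]$, $[\xi q,p-\xi q]$ and $[p-c'q,p-e]$.

\medskip\noindent
\emph{Step 1. There is a margin with $de=o(\ell)$. If $W/\ell\to\infty$, there is one with $de=o(k)$.}

If $W/\ell$ is bounded, the margin found above will do. So let $W/\ell\to\infty$, that is, $\ell=o(n)$. Then \eqref{key} and \eqref{Dlow} give $\Delta=o(n)$ and $d\sum a_t=o(n)$. Let $y_t$ be the number of terms of negative level in the $t$th layer. At most $d$ of them have any given level, so $\sum y_t^2\le2d\nu=o(n)$. Hence
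\[
\sum_t(\Delta_t+da_t+z_t^2+y_t^2)=\zeta^2n,\qquad\text{where }\zeta=o(1).
\]
Call a layer \emph{regular} if its summand is at most $\zeta k_t^2$. The regular layers satisfy $\sum k_t^2\ge(c-\zeta)n$. Uniformly over them, $\Delta_t=o(k_t^2)$ and $d,z_t,y_t=o(k_t)$.

Consider a regular layer and put $K_t=\lfloor k_t/d\rfloor$. Suppose that exactly $dK_t-u$ of its numbers $j_i$ are at most $K_t$. Then $d(j_i-\lceil i/d\rceil)\ge dK_t-i+1$ for $i>dK_t-u$. Since $a_t\ge dK_t-z_t$, formula \eqref{delta} gives $\Delta_t\ge(u^2-z_t^2)/2$. So $u=o(k_t)$. It follows that the layer contains all but $o(k_t)$ of the elements of $G$ with levels in $[1,K_t]$. The levels of these terms add up to $(1+o(1))k_t^2/(2d)$.

Take the largest regular layer, and write $K$ for its number $K_t$. Then $K\to\infty$, and the layer misses $w=o(dK)$ elements with levels in $[1,K]$. Reserve its terms with levels in $[1,0.6K]$. Let $\chi(x)=j/q$, where $1\le j\le1.1K$. There are at least $d\min(j-1,0.1K-1)$ elements $y$ such that $y$ and $x-y$ have levels in $[1,0.6K]$ with sum $j$. For at most $2w$ of them, $y$ or $x-y$ is missing, and for at most $d$ of them $y=x-y$. Put $e=\lceil2w/d\rceil+3$. Then all integers in $[e,1.1K]$ are reached by pairs of reserved terms.

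The unreserved terms with levels in $[1,K]$ have a total level of at least $cq/4$. This is because the reserved terms take up less than $0.37$ of the contribution of their layer. Adding the unreserved terms one at a time raises the total level in steps of at most $K\le1.1K-e$. Therefore
\begin{equation}\label{reach}
\text{all integers in $[e,cq/4]$ are reached, where $de=o(k)$.}
\end{equation}
By $(*)$, Step 1 is complete. In all cases we now have
\begin{equation}\label{key2}
\Delta+D\le\ell/2-k+o(\ell).
\end{equation}

\medskip\noindent
\emph{Step 2. The case $d=1$ is impossible.}

Here $D=0$. If at most one term has level $\pm1$, then no layer after the first has such a term. So $\Delta\ge\ell-k$ by \eqref{delta}, contrary to \eqref{key2}. Hence there are at least two such terms, and they have the same sign.

Order the terms by the absolute values of their levels. Take the longest initial segment whose levels have one sign and whose absolute levels have a sumset of the form $\{1,\dots,S\}$. If it has $r$ distinct terms, then $S\ge r+1$. The next term, if there is one, has absolute level at least $S+1$. Otherwise it would prolong the segment or create a zero sum, depending on its sign. So all terms outside the segment have absolute level at least $r+2$. Each of them contributes at least $1$ to \eqref{delta}, and thus $\Delta\ge\ell-S$. Now \eqref{key2} gives $S\ge\ell/2-o(\ell)$. In particular $S>e\ge\nu$, where $e$ is the margin from Step~1.

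It follows that all levels are positive, and that the integers in $[1,e]$ and $[p-e,p]$ are reached. As $e$ is a margin, $\Sigma(\alpha)$ contains $g,2g,\dots,pg$, where $g$ is the element of level $1$. So $p<q$, and the levels have sumset $\{1,\dots,p\}$. Thus $\alpha$ is behaving, a contradiction.

\medskip\noindent
\emph{Step 3. The case $d\ge2$ is impossible.}

First we show that $d$ is bounded. Let $\ell'=\sum a_t$. The terms of level $0$ have weight at most $9d=o(n)$ and all loads are at most $3\sqrt n$, so \eqref{loss} implies $\ell'\to\infty$. Since $z_t\le3\sqrt d$, formula \eqref{ident} gives $D\ge d\ell'/4-9d$ for large $d$. As $\ell<\ell'+d$, letting $d\to\infty$ would force $D/\ell\to\infty$, contrary to \eqref{key2}. So we may take $d$ to be fixed.

By the first inequality in \eqref{Dlow},
\[
D\ge\frac\ell2+\sum_tk_tb_t-d^2,\qquad\text{where } b_t=\frac d2-1-z_t .
\]
We have $b_t\ge-1$ by (B). Also $z_1\ge z_2\ge\cdots$ and $\sum z_t\le d-1$. This gives $b_1+b_2\ge-1$, as well as $z_t\le\lfloor(d-1)/3\rfloor$ and $b_t\ge0$ for $t\ge3$. So the negative $b_t$ add up to at least $-1$, and $D\ge\ell/2-k-d^2$. Now \eqref{key} becomes
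\begin{equation}\label{key3}
\Delta+T\le3de+d^2\qquad\text{for every margin }e.
\end{equation}
Since $T\to\infty$, it suffices to find a bounded margin.

Suppose that $W/\ell$ is bounded, say $\sum k_t^2\le B\ell$. The layers of size at most $2B$ contain at least half of the terms, so there are at least $\ell/(4B)$ of them. Step~1 and \eqref{key3} give $\nu=o(\ell)$ and $\Delta=o(\ell)$. Hence all but $o(\ell)$ of these layers have $\Delta_t=0$ and consist of terms of positive level. By \eqref{delta}, such a layer contains all $d$ elements of level $1$. So each of these elements has multiplicity at least $c'q$, for a fixed $c'>0$. Then all integers in $[1,c'q]$ are reached, and $1$ is a margin by $(*)$.

Suppose finally that $W/\ell\to\infty$, so that $k\to\infty$. Step~1 and \eqref{key3} give $\nu=o(k)$ and $\Delta=o(k)$. For every $x$ with level $j\in[1,k/(2d)]$, one of $x$ and $-x$ is a term. Otherwise the first layer would have $j_{di}\ge i+1$ for all $i\in[j,a_1/d]$, whence $\Delta_1\ge a_1-k/2\ge k/3$.

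Let $v\le\nu$ be the largest absolute value of a negative level of a term, with $v=0$ if there is none. Every element with level in $[v+1,k/(2d)]$ is then a term. Together with \eqref{reach} and $(*)$, this shows that $v+1$ is a margin. In particular $\nu\le v+1$. If $v>0$, let $-x$ be a term of level $-v$. For each integer $i$ with $1\le i<v/2$, choose $y$ of level $i$. The elements $y$ and $x-y$ cannot both be terms, so there is a term of level $-i$ or $-(v-i)$. Hence $\nu\ge v(v-2)/8$, and $v$ is bounded. We have found a bounded margin in this case too, which finishes the proof.
\end{proof}

Behaving sequences satisfy \eqref{bal}, so we obtain the following extension of Balandraud's inequality. From now on, $C$ is the constant of Theorem~\ref{main}.

\begin{thm}\label{balall}
Every zero-free sequence in an abelian group with $\ell\ge2k+2C$ has at least $m_1+2m_2+\dots+km_k$ subsequence sums.
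\end{thm}

\section{The multiplicities of the terms}\label{mult}

Exponents will indicate multiplicities. If $\sum im_i<n$, then the sequence $1^{m_1}2^{m_2}\cdots k^{m_k}$ is zero-free in $\Z_n$. Theorem~\ref{balall} provides the converse, whatever the factorization of $n$.

\begin{prop}
Let $m_1\ge\dots\ge m_k$ be positive integers with sum at least $2k+2C$. They are the multiplicities of a zero-free sequence in $\Z_n$ if and only if $m_1+2m_2+\dots+km_k<n$.
\end{prop}

Bovey, Erd\H os and Niven \cite{BEN} estimated the largest multiplicity in a zero-free sequence of given length in $\Z_n$. Savchev and Chen \cite{SC} found the best estimate for each length greater than $n/2$. For large $n$, the next statement does the same down to lengths of order $\sqrt n$.

\begin{prop}
Let $n$ be sufficiently large, and let $M\ge3$ be any integer. There is a zero-free sequence of length $\ell$ in $\Z_n$ with all multiplicities at most $M$ if and only if $\sum_{i=1}^\ell\lceil i/M\rceil<n$. The condition is necessary in every abelian group of order $n$.
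\end{prop}

\begin{proof}
The sequence with terms $\lceil i/M\rceil$ shows sufficiency. Conversely, let $\alpha$ be a zero-free sequence as stated, and suppose that $\sum\lceil i/M\rceil\ge n$. Then $W\ge n$, $\ell\ge\sqrt n$ and $n\le\ell^2/(2M)+\ell$. Theorem~\ref{balall} forces $k>\ell/2-C$. There are at most $M$ layers, so
\[
\sum k_t^2-\frac{\ell^2}M=\sum_{t=1}^M\Bigl(k_t-\frac\ell M\Bigr)^2\ge\Bigl(\frac\ell6-C\Bigr)^2 ,
\]
where missing layers have size $0$. The sequence is not behaving, because $W\ge n$. Hence Theorem~\ref{main} gives
\[
|\Sigma(\alpha)|\ge W-\frac\ell2-C\ge\frac{\ell^2}{2M}+\frac12\Bigl(\frac\ell6-C\Bigr)^2-C .
\]
This exceeds $n$ when $n$ is large, a contradiction.
\end{proof}

\section{A question of Savchev and Chen}\label{hsec}

Let $h(n,k)$ be the least integer $h\ge k$ such that no sequence of length $h$ in $\Z_n$ with at least $k$ distinct terms is zero-free. Savchev and Chen \cite{SC} proved the formula
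\begin{equation}\label{hnk}
h(n,k)=n-\frac{k(k-1)}2
\end{equation}
for $k\le(\sqrt{4n-3}+1)/2$. They asked whether it holds for all $k\le(\sqrt{8n-7}-1)/2$, that is, whenever $k(k+1)/2<n$. For prime $n$ this follows from \eqref{bal}. In general the answer is negative, but for large $n$ the formula can fail only at the very end of the range.

\begin{prop}
\begin{enumerate}
\item[a)] Formula \eqref{hnk} holds whenever $n\ge k(k+3)/2+2C$. In particular, for large $n$ it holds for all $k$ with $k(k+1)/2<n$, except possibly the two largest.
\item[b)] Formula \eqref{hnk} fails if $k=2s+1$ and $n$ is even, with $k(k+1)/2<n\le2s^2+4s$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\ell=n-k(k-1)/2$.

a) The sequences $1^u2\,3\cdots k$ with $1\le u\le\ell-k$ are zero-free, so $h(n,k)\ge\ell$. Suppose that $\alpha$ is zero-free, with length $\ell$ and $k'\ge k$ distinct terms. Then $W\ge\ell+k'(k'-1)/2\ge n$, so $\alpha$ is not behaving. Moreover $W-k'\ge\ell+k(k-3)/2=n-k$. Theorem~\ref{main} yields $|\Sigma(\alpha)|\ge n+\ell/2-k-C\ge n$, which is impossible. For the last assertion, note that $(k+2)(k+3)/2<n$ implies $n-k(k+3)/2>k$. So the hypothesis holds if $k\ge2C$. It also holds if $k<2C$ and $n$ is large.

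b) Write $n=2m$. Take the $k$ elements $1,\dots,s$ and $m,m+1,\dots,m+s$, and adjoin $m-1-s(s+1)$ further copies of $1$. Modulo $m$, the terms other than $m$ have positive representatives with sum $m-1$. Hence the sequence is zero-free. Its length is $\ell+s^2+2s-m\ge\ell$, so $h(n,k)>\ell$.
\end{proof}

The first instance of part b) is the sequence $(1,1,2,8,9,10)$ in $\Z_{16}$, which shows that $h(16,5)>6$.

\section{Concluding remarks}\label{concl}

Theorem~\ref{main} is sharp up to the value of $C$, for all odd $k\ge3$ and all odd $\ell\ge k$. To see this, choose $t_1\ge\dots\ge t_s\ge1$. In $\Z\oplus\Z_2$, take $(0,1)$ once, and take each of $(j,0)$ and $(j,1)$ exactly $t_j$ times, for $1\le j\le s$. This sequence is zero-free and not behaving. It has $k=2s+1$, $\ell=1+2\sum t_j$ and $W=k+\sum(4j-1)t_j$. Its sumset has
\[
1+4\sum jt_j=W+\frac\ell2-k+\frac12
\]
elements. Taking $\ell=2k-3$ shows that the coefficient of $k$ in Theorem~\ref{balall} cannot be reduced. The sequence $(1,0)^{\ell-1}(0,1)$ in $\Z^2$ has weight $\ell+1$ and $2\ell-1$ sums. It shows that the factor $2$ in Theorem~\ref{twice} is best possible.

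The method has limitations. The proof is by compactness and gives no numerical value for $C$. For sets, Theorem~\ref{main} yields the bound $k^2/2-C$, which is weaker than the exact result of Liu \cite{Liu}. When one term accounts for almost the whole sequence, the theorems in \cite{SC} and \cite{Lev} give more precise information. What is new is the treatment of all multiplicities between these extremes, in all groups. Finally, our structural results concern sumsets smaller than twice the weight. They do not reach the extremal sequences in groups such as $\Z_n^3$, and they do not address the Davenport constant in rank three.

\end{document}
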